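\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bz}{\mathcal{B\hspace{-1.5pt}Z}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bO}{{\bf O}}

\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

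\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\Large\bf Berenstein-Zelevinsky data in affine type $A$: \\[2mm]
A short proof of the Naito-Sagaki-Saito theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naito, Sagaki, and Saito realized the crystal bases $\ha{\CB}(\infty)$ and
$\ha{\CB}(\ha{\lambda})$ of type $A_{\ell}^{(1)}$ by affine analogs of
Berenstein-Zelevinsky data. We give a short combinatorial proof of their
theorems, valid for all $\ell \ge 1$. We write down the isomorphism
explicitly, and verify it by means of a commutation relation that
comes down to a product of $2 \times 2$ min-plus matrices.
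\end{abstract}

%=========================%
\section{Introduction.}
\label{sec:intro}

The purpose of this paper is to give a direct proof of the main theorem
of Naito, Sagaki, and Saito \cite{NSS1}, which realizes the crystal
basis $\ha{\CB}(\infty)$ of affine type $A$ by Berenstein-Zelevinsky
(BZ for short) data.

In finite type, BZ data are the collections of integers by which
Kamnitzer \cite{Kam1} described Anderson's Mirkovi\'c-Vilonen (MV)
polytopes \cite{A}. They form a crystal isomorphic to $\CB(\infty)$,
and in type $A$ its lowering operators obey a formula conjectured by
Anderson and Mirkovi\'c and proved in \cite{Kam2}. In \cite{NSS1}, a set
$\bz_{\BZ}$ of BZ data of type $A_{\infty}$ is obtained from these by a
limiting process, and Kashiwara operators of type $A_{\ell}^{(1)}$ are
defined on the subset $\bz_{\BZ}^{\sigma}$ of data that are periodic
with period $\ell+1$. The main theorem of \cite{NSS1} says that, for
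$\ell \ge 2$, the connected component $\bz_{\BZ}^{\sigma}(\bO)$ of the
zero datum $\bO$ is isomorphic to $\ha{\CB}(\infty)$. A companion
theorem cuts out each highest weight crystal $\ha{\CB}(\ha{\lambda})$
from this component by inequalities.

We know of three earlier proofs. The original one verifies Stembridge's
axioms \cite{S} for the highest weight crystals and then passes to a
direct limit. Muthiah \cite{M} identifies $\bz_{\BZ}^{\sigma}(\bO)$ with
the crystal of double MV cycles by taking valuations on Fock space, and
appeals to the theorem of Braverman, Finkelberg, and Gaitsgory
\cite{BFG} on that crystal; this also covers $\ell=1$. In \cite{NSS3},
a second crystal structure is built with the help of quiver varieties,
and the Kashiwara-Saito characterization \cite{KS} of $\CB(\infty)$ is
verified. We also mention \cite{NSS2}, where the isomorphism is described
in terms of Lusztig data.

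Our proof runs in the opposite direction: we do not check that BZ data
satisfy a characterization, but construct them from $\ha{\CB}(\infty)$.
A BZ datum is a function on sequences of $0$'s and $1$'s, and
$\ha{f}_{p}$ acts on it through a min-plus linear operator $T_{p}(c)$
that involves the exchanges $10 \mapsto 01$. We introduce an operator
$Y_{i}(a)$ that involves the exchanges $01 \mapsto 10$. The commutation
relation between the two (Lemma~\ref{lem:comm}) says that applying
$Y_{i}(a)$ behaves like tensoring with an element of Kashiwara's
elementary crystal $\CB_{i}$ (Proposition~\ref{prop:tensor}). Hence the
isomorphism is simply
\begin{equation*}
b \ \longmapsto \ Y_{i_{1}}(a_{1})Y_{i_{2}}(a_{2}) \cdots Y_{i_{N}}(a_{N})\,\bO,
\end{equation*}
where $a_{1},\,a_{2},\,\dots$ are the coordinates of $b$ under
Kashiwara's embedding. The inequalities for $\ha{\CB}(\ha{\lambda})$ are
read off from the first factor.

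The idea comes from geometric crystals. The operators $T_{p}(c)$ and
$Y_{i}(a)$ are min-plus versions of the group elements $x_{p}(t)$ and
$x_{-i}(t)$ of Berenstein and Zelevinsky \cite{BZ}, acting on Fock space,
and Lemma~\ref{lem:comm} is the min-plus version of the relation between
these elements. That such relations produce the tensor product rule for
the crystals $\CB_{i}$ is due to Berenstein and Kazhdan \cite{BK} and to
Nakashima \cite{N}. In finite type, MV cycles were built from string data
by Baumann and Gaussent \cite{BG}. The description of affine BZ data by
Maya diagrams is taken from \cite{NSS2} and \cite{M}. Our contribution is
the observation that the commutation relation, applied to the datum
$\bO$, proves the theorem with no group or variety being needed.

We quote only Kamnitzer's formula in finite type $A$
(Fact~\ref{fact:AM}), which already enters the definition of the
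operators, and Kashiwara's standard results on $\CB(\infty)$
(Facts~\ref{fact:emb} and \ref{fact:lam}). From \cite{NSS1} we take
definitions only. The further result of \cite{NSS3} that
$\bz_{\BZ}^{\sigma}$ is connected is neither used nor reproved here.

The paper is arranged as follows. Section~\ref{sec:BZ} sets up BZ data of
types $A_{m}$ and $A_{\infty}$. In Section~\ref{sec:aff}, we describe the
Kashiwara operators in type $A_{\ell}^{(1)}$, establish the commutation
relation, and then state and prove the main results
(Theorems~\ref{thm:main} and \ref{thm:main2}). The Appendix records
Kashiwara's results in the form in which we use them.

%=========================%
\section{Berenstein-Zelevinsky data of types $A_{m}$ and $A_{\infty}$.}
\label{sec:BZ}

\subsection{Basic notation.}
\label{subsec:notation}

Let $h_{q}$, $\alpha_{q}$, $\Lambda_{q}$, and $s_{q}$, for $q \in \BZ$,
be the simple coroots, simple roots, fundamental weights, and simple
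reflections of type $A_{\infty}$, and let $W_{\BZ}$ be the Weyl group.
We identify a nonconstant sequence $x=(x_{k})_{k \in \BZ}$ of $0$'s and
$1$'s with the weight given by $\pair{h_{q}}{x}=x_{q}-x_{q+1}$. Then
$s_{q}$ exchanges $x_{q}$ and $x_{q+1}$. The $1$'s of $\Lambda_{q}$ are at
the positions $k \le q$, and those of $-\Lambda_{q}$ are at the positions
$k > q$. Therefore
\begin{align*}
\Gamma_{\BZ} & := \textstyle\bigcup_{q} W_{\BZ}(-\Lambda_{q})
 = \bigl\{x \mid x_{k}=0 \text{ for } k \ll 0,\ x_{k}=1 \text{ for } k \gg 0\bigr\}, \\
\Xi_{\BZ} & := \textstyle\bigcup_{q} W_{\BZ}\Lambda_{q}
 = \bigl\{x \mid x_{k}=1 \text{ for } k \ll 0,\ x_{k}=0 \text{ for } k \gg 0\bigr\}.
\end{align*}
Put $X:=\Gamma_{\BZ} \sqcup \Xi_{\BZ}$. For $x \in X$, we call $q$ a
\emph{descent} of $x$ if $x_{q}x_{q+1}=10$, and an \emph{ascent} if
$x_{q}x_{q+1}=01$. These form finite sets $D(x)$ and $A(x)$, which are
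interchanged by $x \mapsto -x$. For instance,
\begin{equation} \label{eq:DA}
D(\Lambda_{q})=\{q\}, \quad A(\Lambda_{q})=\emptyset, \quad
D(s_{q}\Lambda_{q})=\{q-1,\,q+1\}, \quad A(s_{q}\Lambda_{q})=\{q\}.
\end{equation}

Call a subset of $\BZ$ \emph{sparse} if no two of its elements are
adjacent integers; $D(x)$ and $A(x)$ are sparse. For a finite sparse set
$S$, put $s_{S}:=\prod_{q \in S}s_{q}$. For a sparse set $L$, possibly
infinite, and $c \in \BZ$, define an operator $t_{L}(c)$ on functions
$\bM:X \rightarrow \BZ$ by
\begin{equation} \label{eq:t}
\bigl(t_{L}(c)\bM\bigr)(x):=
 \min_{S \subset L \cap D(x)} \bigl\{\bM(s_{S}x)+c\,|S|\bigr\}.
\end{equation}
If $L \sqcup L'$ is sparse, then the exchanges take place in disjoint
pairs of positions, and so $t_{L \sqcup L'}(c)=t_{L}(c)\,t_{L'}(c)$.

\subsection{BZ data of type $A_{m}$.}
\label{subsec:finite}

Let $I=\{n+1,\,\dots,\,n+m\}$ be an interval in $\BZ$, and put
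$\ti{I}:=I \cup \{n+m+1\}$. Let $\Gamma_{I} \subset \Gamma_{\BZ}$ be the
set of sequences that are $0$ to the left of $\ti{I}$ and $1$ to the right
of it. Its elements are the chamber weights of type $A_{m}$, together with
the two sequences $-\Lambda_{n}$ and $-\Lambda_{n+m+1}$ that are constant
on $\ti{I}$. For $\xi \in \Xi_{\BZ}$, let $\xi^{I}$ be the element of
$\Gamma_{I}$ that agrees with $\xi$ on $\ti{I}$; thus $\Lambda_{q}^{I}$,
$q \in I$, is the fundamental weight written $\vpi_{q}^{I}$ in \cite{NSS1}.
We write $\bM_{I}$ for the restriction of a function $\bM$ to $\Gamma_{I}$.
Since $D(x) \subset I$ for $x \in \Gamma_{I}$, formula \eqref{eq:t} also
defines $t_{L}(c)$ on functions on $\Gamma_{I}$, compatibly with restriction.

\begin{dfn} \label{dfn:finite}
The set $\bz_{I}$ consists of the functions $\bM:\Gamma_{I} \rightarrow \BZ$
that vanish on every $-\Lambda_{q} \in \Gamma_{I}$ and satisfy
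\begin{gather}
\bM(10)+\bM(01) \le \bM(00)+\bM(11), \label{eq:edge} \\
\bM(010)+\bM(101)=\min\bigl(\bM(100)+\bM(011),\ \bM(110)+\bM(001)\bigr).
\label{eq:TPR}
\end{gather}
Here the digits shown are the entries at any two (resp., three) positions
of $\ti{I}$, in increasing order, and the other entries are arbitrary but
the same in all terms.
\end{dfn}

These are the edge inequalities and the tropical Pl\"ucker relations of
\cite{Kam1} and \cite{NSS1}, written in terms of sequences as in
\cite[\S2.3]{NSS2}. If $I \subset J$, then the conditions for $I$ are among
those for $J$. Hence restriction maps $\bz_{J}$ to $\bz_{I}$.

For a function $\bM$ on $\Gamma_{I}$ and $q \in I$, put
$c_{q}(\bM):=\bM(\Lambda_{q}^{I})-\bM(s_{q}\Lambda_{q}^{I})-1$.

\begin{fact}[{\cite[Theorem~3.5 and Corollary~5.6]{Kam2}}] \label{fact:AM}
The Kashiwara operators $e_{q}$, $f_{q}$, $q \in I$, of the crystal
$\bz_{I}$ satisfy, for all $\bM \in \bz_{I}$,
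\begin{equation*}
f_{q}\bM=t_{\{q\}}\bigl(c_{q}(\bM)\bigr)\bM \in \bz_{I}
\quad \text{\rm and} \quad e_{q}f_{q}\bM=\bM.
\end{equation*}
\end{fact}

For a sparse set $L \subset I$, put $f_{L}:=\prod_{q \in L}f_{q}$ and
$e_{L}:=\prod_{q \in L}e_{q}$. The sequences $\Lambda_{q}^{I}$ and
$s_{q}\Lambda_{q}^{I}$ have all their descents in $\{q-1,\,q,\,q+1\}$, so
\begin{equation} \label{eq:far}
c_{q}\bigl(t_{L'}(c)\bM\bigr)=c_{q}(\bM)
\quad \text{if $q \notin L'$ and $L' \cup \{q\}$ is sparse}.
\end{equation}
Applying Fact~\ref{fact:AM} repeatedly, with the factors in any order, we
obtain for $\bM \in \bz_{I}$
\begin{equation} \label{eq:fL}
f_{L}\bM=t_{L}(c)\bM \quad
\text{if $c_{q}(\bM)=c$ for all $q \in L$}.
\end{equation}

\subsection{BZ data of type $A_{\infty}$.}
\label{subsec:infinite}

The phrase ``for large $I$'' will mean ``for all intervals $I$ containing
some fixed interval''.

\begin{dfn}[\cite{NSS1}] \label{dfn:infinite}
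The set $\bz_{\BZ}$ consists of the functions $\bM:X \rightarrow \BZ$ such
that

(a) $\bM_{I} \in \bz_{I}$ for every interval $I$;

(b) for each $\xi \in \Xi_{\BZ}$, we have $\bM(\xi^{I})=\bM(\xi)$ for large $I$.
\end{dfn}

By (b), such a function is determined by its restriction to $\Gamma_{\BZ}$.
In \cite{NSS1}, it is this restriction that is called a BZ datum, and the
restriction to $\Xi_{\BZ}$ is denoted by $\Theta(\bM)$. The zero function
$\bO$ belongs to $\bz_{\BZ}$.

\begin{lem} \label{lem:stable}
Let $\bM \in \bz_{\BZ}$, and let $L$ be a sparse set such that
$\bM(\Lambda_{q})-\bM(s_{q}\Lambda_{q})-1=c$ for all $q \in L$. Then
$t_{L}(c)\bM \in \bz_{\BZ}$.
\end{lem}

\begin{proof}
Fix an interval $I$. For large $J \supset I$, we have $c_{q}(\bM_{J})=c$
for all $q \in L \cap I$. By \eqref{eq:fL}, the function
$(t_{L}(c)\bM)_{I}=(t_{L \cap I}(c)\bM)_{I}$ is then the restriction of
$f_{L \cap I}\bM_{J} \in \bz_{J}$. This gives (a).

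Fix $\xi \in \Xi_{\BZ}$. For large $I$, we have $D(\xi^{I})=D(\xi)$, and
$\bM(s_{S}\xi^{I})=\bM((s_{S}\xi)^{I})=\bM(s_{S}\xi)$ for all
$S \subset D(\xi)$. So \eqref{eq:t} has the same value at $\xi^{I}$ as at
$\xi$. This gives (b).
\end{proof}

%=========================%
\section{Berenstein-Zelevinsky data of type $A_{\ell}^{(1)}$.}
\label{sec:aff}

\subsection{Basic notation in type $A_{\ell}^{(1)}$.}
\label{subsec:notation-aff}

Fix $\ell \ge 1$, and put $\ha{I}:=\{0,\,1,\,\dots,\,\ell\}$. For
$p \in \ha{I}$, the set $[p]:=p+(\ell+1)\BZ$ is sparse. The Cartan matrix of
the affine Lie algebra $\ha{\Fg}$ of type $A_{\ell}^{(1)}$ has entries
\begin{equation} \label{eq:cartan}
\ha{a}_{ip}=\sum_{r \in [i]}\pair{h_{r}}{\alpha_{q}}
\qquad (i,\,p \in \ha{I},\ q \in [p]).
\end{equation}
As in \cite{NSS1}, our crystals are crystals for the Langlands dual
$\ha{\Fg}^{\vee}$, whose simple roots are written $\ha{h}_{i}$ and whose
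simple coroots are written $\ha{\alpha}_{i}$. We denote by
$\ha{\CB}(\infty)$ the crystal basis of $U_{q}^{-}(\ha{\Fg}^{\vee})$, by
$u_{\infty}$ its element of weight $0$, and by $\ti{e}_{p}$, $\ti{f}_{p}$
its Kashiwara operators. For a dominant integral weight $\ha{\lambda}$, we
denote by $\ha{\CB}(\ha{\lambda})$ the corresponding highest weight crystal.

For $p \in \ha{I}$ and $x \in X$, put
\begin{equation*}
D_{p}(x):=D(x) \cap [p], \qquad A_{p}(x):=A(x) \cap [p], \qquad
T_{p}(c):=t_{[p]}(c).
\end{equation*}
For an arbitrary function $\bM:X \rightarrow \BZ$, put
\begin{equation*}
\wt(\bM):=\sum_{i \in \ha{I}}\bM(\Lambda_{i})\,\ha{h}_{i}, \qquad
\vp_{p}(\bM):=\bM(\Lambda_{p})-\bM(s_{p}\Lambda_{p}).
\end{equation*}

\subsection{BZ data of type $A_{\ell}^{(1)}$ and their Kashiwara operators.}
\label{subsec:kashiwara}

Let $\sigma$ be the shift of sequences by $\ell+1$ places, and let
$\bz_{\BZ}^{\sigma}$ be the set of $\sigma$-invariant elements of
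$\bz_{\BZ}$. (Invariance on $\Gamma_{\BZ}$ implies invariance on $\Xi_{\BZ}$,
by (b).) For $\bM \in \bz_{\BZ}^{\sigma}$ and $p \in \ha{I}$, put
\begin{equation} \label{eq:eps}
\ve_{p}(\bM):=\bM(\Lambda_{p-1})+\bM(\Lambda_{p+1})
 -\bM(\Lambda_{p})-\bM(s_{p}\Lambda_{p}).
\end{equation}
This is nonnegative by \eqref{eq:edge} and (b), and it equals
$\vp_{p}(\bM)-\pair{\wt(\bM)}{\ha{\alpha}_{p}}$ by $\sigma$-invariance.
The Kashiwara operators of \cite[\S4.3]{NSS1} are given at
$\gamma \in \Gamma_{\BZ}$ by
\begin{equation} \label{eq:def-ef}
(\ha{f}_{p}\bM)(\gamma):=\bigl(f_{D_{p}(\gamma)}\bM_{I}\bigr)(\gamma), \qquad
(\ha{e}_{p}\bM)(\gamma):=\bigl(e_{D_{p}(\gamma)}\bM_{I}\bigr)(\gamma)
\qquad \text{for large $I$},
\end{equation}
except that $\ha{e}_{p}\bM:=\bzero$ if $\ve_{p}(\bM)=0$. (There the
definition is made in two steps: $f_{q}$ and $e_{q}$ are first defined on
$\bz_{\BZ}$ by $(f_{q}\bM)_{I}=f_{q}\bM_{I}$ and
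$(e_{q}\bM)_{I}=e_{q}\bM_{I}$ for large $I$, and are then multiplied over
$D_{p}(\gamma)$.) The next proof shows that the values in \eqref{eq:def-ef}
are independent of large $I$ in all the cases that we need.

\begin{prop} \label{prop:ef}
For $\bM \in \bz_{\BZ}^{\sigma}$ and $p \in \ha{I}$, we have
\begin{equation} \label{eq:f}
\ha{f}_{p}\bM=T_{p}\bigl(\vp_{p}(\bM)-1\bigr)\bM.
\end{equation}
Moreover, $\ha{f}_{p}\bM \in \bz_{\BZ}^{\sigma}$ and
$\ha{e}_{p}\ha{f}_{p}\bM=\bM$.
\end{prop}

\begin{proof}
Put $c:=\vp_{p}(\bM)-1$ and $\bN:=T_{p}(c)\bM$. By $\sigma$-invariance,
Lemma~\ref{lem:stable} applies to every subset of $[p]$. In particular
$\bN \in \bz_{\BZ}$, and $\bN$ is $\sigma$-invariant because $T_{p}(c)$
commutes with $\sigma$. By \eqref{eq:DA}, we have
$\bN(\Lambda_{p})=\bM(\Lambda_{p})-1$, while the other three terms of
\eqref{eq:eps} are unchanged. Hence $\ve_{p}(\bN)=\ve_{p}(\bM)+1>0$.

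Fix $\gamma \in \Gamma_{\BZ}$, and put $L:=D_{p}(\gamma)$. Let $I$ be so
large that $\gamma \in \Gamma_{I}$ and $c_{q}(\bM_{I})=c$ for all $q \in L$.
Then \eqref{eq:fL} gives $(f_{L}\bM_{I})(\gamma)=\bN(\gamma)$, which is
\eqref{eq:f}. Next, put $\bP:=t_{[p] \setminus L}(c)\bM \in \bz_{\BZ}$.
By \eqref{eq:far} and \eqref{eq:fL}, we have
$f_{L}\bP_{I}=t_{L}(c)\bP_{I}=\bN_{I}$. Hence
$(e_{L}\bN_{I})(\gamma)=\bP(\gamma)$, and this equals $\bM(\gamma)$ because
$\gamma$ has no descent in $[p] \setminus L$.
\end{proof}

From now on, we take \eqref{eq:f} as the definition of $\ha{f}_{p}\bM$ for
an arbitrary function $\bM:X \rightarrow \BZ$.

\subsection{A commutation relation and the tensor product rule.}
\label{subsec:comm}

For $i \in \ha{I}$ and $x \in X$, put
$\eta_{i}(x):=|D_{i}(x)|-|A_{i}(x)|=\sum_{r \in [i]}\pair{h_{r}}{x}$.
For $a \in \BZ$, define an operator $Y_{i}(a)$ on functions
$\bM:X \rightarrow \BZ$ by
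\begin{equation} \label{eq:Y}
\bigl(Y_{i}(a)\bM\bigr)(x):=-a\,\eta_{i}(x)+
 \min_{R \subset A_{i}(x)} \bigl\{\bM(s_{R}x)-a\,|R|\bigr\}.
\end{equation}

\begin{ex} \label{ex:YO}
For $a \ge 0$, we have $(Y_{i}(a)\bO)(x)=-a\,|D_{i}(x)|$. In particular,
$Y_{i}(0)\bO=\bO$.
\end{ex}

\begin{lem} \label{lem:comm}
Let $i,\,p \in \ha{I}$ and $a,\,c \in \BZ$. Then
\begin{gather}
T_{p}(c)\,Y_{i}(a)=Y_{i}(a)\,T_{p}(c+a\,\ha{a}_{ip})
 \quad \text{\rm if $p \ne i$ or $c \ge -a$}, \label{eq:comm1} \\
T_{i}(-a-1)\,Y_{i}(a)=Y_{i}(a+1)\,T_{i}(a). \label{eq:comm2}
\end{gather}
\end{lem}

\begin{proof}
Suppose first that $p \ne i$, and fix $x \in X$. If $S \subset D_{p}(x)$,
then the elements of $S$ are ascents of $s_{S}x$, and two ascents are never
adjacent. So $A_{i}(s_{S}x)$ consists of the elements of $A_{i}(x)$ that are
adjacent to no element of $S$. Likewise, if $R \subset A_{i}(x)$, then
$D_{p}(s_{R}x)$ consists of the elements of $D_{p}(x)$ that are adjacent to
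no element of $R$. Also, $s_{S}x=x-\sum_{q \in S}\alpha_{q}$, so
$\eta_{i}(s_{S}x)=\eta_{i}(x)-\ha{a}_{ip}|S|$ by \eqref{eq:cartan}.
Therefore both sides of \eqref{eq:comm1} send $\bM$ to the function whose
value at $x$ is
\begin{equation*}
-a\,\eta_{i}(x)+\min_{S,\,R}
\bigl\{\bM(s_{S \cup R}x)+(c+a\,\ha{a}_{ip})|S|-a\,|R|\bigr\},
\end{equation*}
the minimum being over all $S \subset D_{p}(x)$ and $R \subset A_{i}(x)$
with $S \cup R$ sparse.

Suppose next that $p=i$. To a $2 \times 2$ matrix $g$ over
$\BZ \cup \{\infty\}$, with rows and columns labeled $10,\,01$ in this order,
attach the operator that sends $\bM$ to
\begin{equation*}
x \ \longmapsto \ \min_{y}\Bigl\{\bM(y)+
 \sum_{q \in Q}g(x_{q}x_{q+1},\,y_{q}y_{q+1})\Bigr\},
\end{equation*}
where $Q:=D_{i}(x) \cup A_{i}(x)$ and $y$ runs over the sequences $s_{S}x$,
$S \subset Q$. All these $y$ have the same set $Q$, and the pairs
$\{q,\,q+1\}$, $q \in Q$, are disjoint. So in a composite of two such
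operators, the minimum over the intermediate sequence can be taken one pair
at a time. That is, composition corresponds to the min-plus product
$(gg')(u,w)=\min_{v}\{g(u,v)+g'(v,w)\}$. The matrices of $T_{i}(c)$ and
$Y_{i}(a)$ are
\begin{equation*}
T(c)=\begin{pmatrix} 0 & c \\ \infty & 0 \end{pmatrix}, \qquad
Y(a)=\begin{pmatrix} -a & \infty \\ 0 & a \end{pmatrix},
\end{equation*}
and we have
\begin{equation*}
T(c)Y(a)=\begin{pmatrix} \min(-a,c) & c+a \\ 0 & a \end{pmatrix}, \qquad
Y(a')T(c')=\begin{pmatrix} -a' & c'-a' \\ 0 & \min(c',a') \end{pmatrix}.
\end{equation*}
These agree when $c \ge -a$ and $(a',c')=(a,\,c+2a)$, and also when
$c=-a-1$ and $(a',c')=(a+1,\,a)$.
\end{proof}

Call a function $\bM:X \rightarrow \BZ$ \emph{tame} if $T_{p}(c)\bM=\bM$ for
all $p \in \ha{I}$ and all $c \ge \vp_{p}(\bM)$. Clearly $\bO$ is tame.

\begin{prop} \label{prop:tensor}
Let $\bM$ be tame, $i \in \ha{I}$, and $a \in \BZ$. Then $\bN:=Y_{i}(a)\bM$
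is tame, $\wt(\bN)=\wt(\bM)-a\ha{h}_{i}$, and for $p \in \ha{I}$,
\begin{align}
\vp_{p}(\bN) & =
\begin{cases}
\vp_{p}(\bM)-a\,\ha{a}_{ip} & \text{\rm if $p \ne i$}, \\
\max\bigl(\vp_{i}(\bM)-2a,\,-a\bigr) & \text{\rm if $p=i$},
\end{cases} \label{eq:phiY} \\[2mm]
\ha{f}_{p}\bN & =
\begin{cases}
Y_{i}(a)\,\ha{f}_{p}\bM & \text{\rm if $p \ne i$ or $\vp_{i}(\bM)>a$}, \\
Y_{i}(a+1)\,\bM & \text{\rm otherwise}.
\end{cases} \label{eq:fY}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:DA} and \eqref{eq:Y}, we have
$\bN(\Lambda_{p})=\bM(\Lambda_{p})-a\,\delta_{ip}$ and
\begin{equation*}
\bN(s_{p}\Lambda_{p})=
\begin{cases}
\bM(s_{p}\Lambda_{p})+a\,\ha{a}_{ip} & \text{if $p \ne i$}, \\
\min\bigl(\bM(s_{i}\Lambda_{i})+a,\ \bM(\Lambda_{i})\bigr) & \text{if $p=i$}.
\end{cases}
\end{equation*}
This gives $\wt(\bN)$ and \eqref{eq:phiY}. If $c \ge \vp_{p}(\bN)$, then
\eqref{eq:phiY} shows that \eqref{eq:comm1} applies and that
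$c+a\,\ha{a}_{ip} \ge \vp_{p}(\bM)$. Hence $T_{p}(c)\bN=Y_{i}(a)\bM=\bN$,
and $\bN$ is tame.

Now take $c:=\vp_{p}(\bN)-1$, so that $\ha{f}_{p}\bN=T_{p}(c)Y_{i}(a)\bM$.
In the first case of \eqref{eq:fY}, we have
$c+a\,\ha{a}_{ip}=\vp_{p}(\bM)-1$, and $c \ge -a$ if $p=i$; so
\eqref{eq:comm1} gives the claim. In the second case, $c=-a-1$, and
\eqref{eq:comm2} gives $\ha{f}_{i}\bN=Y_{i}(a+1)T_{i}(a)\bM$. Here
$T_{i}(a)\bM=\bM$, since $\bM$ is tame and $a \ge \vp_{i}(\bM)$.
\end{proof}

\subsection{Main results.}
\label{subsec:main}

Fix a sequence $(i_{1},\,i_{2},\,\dots)$ in which every element of $\ha{I}$
occurs infinitely often. For $b \in \ha{\CB}(\infty)$, use Kashiwara's maps
$\Psi_{i}$ (see the Appendix) to define
\begin{equation*}
b_{0}:=b, \qquad (b_{k},\,a_{k}):=\Psi_{i_{k}}(b_{k-1}) \quad (k \ge 1).
\end{equation*}
The weight of $b_{k}$ is that of $b_{k-1}$ plus $a_{k}\ha{h}_{i_{k}}$, so
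$a_{k}=0$ for large $k$. The sequence $(b_{k})$ is then eventually equal to
an element on which every $\ve_{i}^{\ast}$ vanishes, that is, to
$u_{\infty}$. For any $N$ with $b_{N}=u_{\infty}$, put
\begin{equation} \label{eq:Mb}
\bM^{b}:=Y_{i_{1}}(a_{1})Y_{i_{2}}(a_{2}) \cdots Y_{i_{N}}(a_{N})\,\bO.
\end{equation}
By Example~\ref{ex:YO}, this does not depend on $N$.

Let $\bz_{\BZ}^{\sigma}(\bO)$ be the connected component of $\bO$ in the graph
on $\bz_{\BZ}^{\sigma}$ with arrows $\bM \rightarrow \ha{f}_{p}\bM$,
$p \in \ha{I}$. The two theorems below contain Theorems~4.4.1 and 4.4.5 of
\cite{NSS1}.

\begin{thm} \label{thm:main}
With the maps $\wt$, $\ve_{p}$, $\vp_{p}$, $\ha{e}_{p}$, $\ha{f}_{p}$
$(p \in \ha{I})$, the set $\bz_{\BZ}^{\sigma}(\bO)$ is a crystal for
$U_{q}(\ha{\Fg}^{\vee})$, and $b \mapsto \bM^{b}$ is an isomorphism of
crystals from $\ha{\CB}(\infty)$ onto $\bz_{\BZ}^{\sigma}(\bO)$. It does not
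depend on the sequence $(i_{1},\,i_{2},\,\dots)$.
\end{thm}

For a dominant integral weight $\ha{\lambda}$, put
\begin{equation*}
\bz_{\BZ}^{\sigma}(\bO;\ha{\lambda}):=
\bigl\{\bM \in \bz_{\BZ}^{\sigma}(\bO) \bigm|
 \bM(-s_{i}\Lambda_{i}) \ge -\pair{\ha{\lambda}}{\ha{\alpha}_{i}}
 \text{ for all } i \in \ha{I}\bigr\};
\end{equation*}
by $\sigma$-invariance, the same bound then holds with $i$ replaced on the
left by any $q \in [i]$. On this set, keep $\ve_{p}$ and $\ha{e}_{p}$, add
$\ha{\lambda}$ to $\wt$ and $\pair{\ha{\lambda}}{\ha{\alpha}_{p}}$ to
$\vp_{p}$, and replace $\ha{f}_{p}\bM$ by $\bzero$ whenever it lies outside
the set.

\begin{thm} \label{thm:main2}
We have $\bM^{b}(-s_{i}\Lambda_{i})=-\ve_{i}^{\ast}(b)$ for all
$b \in \ha{\CB}(\infty)$ and $i \in \ha{I}$. Consequently,
$\bz_{\BZ}^{\sigma}(\bO;\ha{\lambda})$ is a crystal isomorphic to
$\ha{\CB}(\ha{\lambda})$.
\end{thm}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:main2}.}
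\label{subsec:proofs}

The point is that the formulas of Proposition~\ref{prop:tensor} are the same
as those of Fact~\ref{fact:emb}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $b \in \ha{\CB}(\infty)$. By Proposition~\ref{prop:tensor},
Fact~\ref{fact:emb}, and descending induction on $k$, the function
$Y_{i_{k+1}}(a_{k+1}) \cdots Y_{i_{N}}(a_{N})\bO$ is tame and has the same
$\wt$ and $\vp_{p}$ as $b_{k}$, for $0 \le k \le N$. In particular,
\begin{equation} \label{eq:same}
\wt(\bM^{b})=\wt(b), \qquad \vp_{p}(\bM^{b})=\vp_{p}(b).
\end{equation}
Given $p \in \ha{I}$, let $j$ be the least index with $i_{j}=p$ and
$\vp_{p}(b_{j}) \le a_{j}$. It exists because $\vp_{p}(u_{\infty})=0$, and we
may take $N \ge j$. By \eqref{eq:fPsi}, passing from $b$ to $\ti{f}_{p}b$
raises $a_{j}$ by $1$ and changes no other $a_{k}$. By \eqref{eq:fY},
applying $\ha{f}_{p}$ to \eqref{eq:Mb} has the same effect. Thus
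\begin{equation} \label{eq:inter}
\ha{f}_{p}\bM^{b}=\bM^{\ti{f}_{p}b}.
\end{equation}

Every $b$ is obtained from $u_{\infty}$ by lowering operators, and
$\bM^{u_{\infty}}=\bO$. So \eqref{eq:inter} shows that $\bM^{b}$ does not
depend on $(i_{1},\,i_{2},\,\dots)$ and, with Proposition~\ref{prop:ef}, that
it lies in $\bz_{\BZ}^{\sigma}(\bO)$. Now \eqref{eq:same} gives
$\ve_{p}(\bM^{b})=\ve_{p}(b)$. If this number is $0$, then $\ha{e}_{p}\bM^{b}$
and $\ti{e}_{p}b$ are both $\bzero$. Otherwise $b=\ti{f}_{p}\ti{e}_{p}b$, and
\eqref{eq:inter} and Proposition~\ref{prop:ef} give
$\ha{e}_{p}\bM^{b}=\bM^{\ti{e}_{p}b}$. Hence $b \mapsto \bM^{b}$ commutes with
all the structure maps.

The image is stable under every $\ha{f}_{p}$. If $\bN \in \bz_{\BZ}^{\sigma}$
and $\ha{f}_{p}\bN=\bM^{b}$, then $\bN=\ha{e}_{p}\bM^{b}$ is in the image as
well. So the image is the whole component $\bz_{\BZ}^{\sigma}(\bO)$.

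Finally, suppose that $\bM^{b}=\bM^{b'}$; we show $b=b'$ by induction on the
height of $-\wt(b)=-\wt(b')$. If the height is $0$, then $b=b'=u_{\infty}$.
Otherwise, choose $p$ with $\ve_{p}(b)=\ve_{p}(b')>0$. Applying $\ha{e}_{p}$
gives $\bM^{\ti{e}_{p}b}=\bM^{\ti{e}_{p}b'}$, so $\ti{e}_{p}b=\ti{e}_{p}b'$
and $b=b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\Psi_{i}(b)=(b',\,a)$, so that $a=\ve_{i}^{\ast}(b)$. Choosing a sequence
with $i_{1}=i$, we get $\bM^{b}=Y_{i}(a)\bM^{b'}$. Put
$v:=\bM^{b'}(-s_{i}\Lambda_{i})$. By \eqref{eq:DA} and \eqref{eq:Y},
\begin{equation*}
\bM^{b}(-s_{i}\Lambda_{i})=v-a, \qquad
0=\bM^{b}(-\Lambda_{i})=\min\bigl(\bM^{b'}(-\Lambda_{i})+a,\ v\bigr).
\end{equation*}
The second equation shows that $v \ge 0$. On the other hand, $v \le 0$,
because $\bM^{b'}$ is obtained from $\bO$ by operators $T_{p}(c)$, which never
increase a value. Thus $v=0$, and the first assertion follows. The second is
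then a consequence of Theorem~\ref{thm:main} and Fact~\ref{fact:lam}.
\end{proof}

%=========================%
\appendix
\section{Appendix.}

\subsection{Kashiwara's embeddings.}
\label{subsec:emb}

The two results below hold for every symmetrizable Kac-Moody algebra; we
state them for $\ha{\Fg}^{\vee}$. Let $\ast$ be Kashiwara's weight-preserving
involution of $\ha{\CB}(\infty)$, and put
$\ve_{i}^{\ast}(b):=\ve_{i}(b^{\ast})$ and
$\ti{e}_{i}^{\ast}:=\ast \circ \ti{e}_{i} \circ \ast$. The only element on
which every $\ve_{i}^{\ast}$ vanishes is $u_{\infty}$. Define
\begin{equation*}
\Psi_{i}(b):=\bigl((\ti{e}_{i}^{\ast})^{a}b,\ a\bigr),
\quad \text{where $a:=\ve_{i}^{\ast}(b) \in \BZ_{\ge 0}$}.
\end{equation*}
Kashiwara's embedding theorem says that $\Psi_{i}$ is a strict embedding of
$\ha{\CB}(\infty)$ into $\ha{\CB}(\infty) \otimes \CB_{i}$, where $(b',a)$
stands for $b' \otimes b_{i}(-a)$. Written out by the tensor product rule,
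it gives the following.

\begin{fact}[{\cite[Theorem~2.2.1]{Kas1}}] \label{fact:emb}
If $\Psi_{i}(b)=(b',\,a)$, then $\wt(b)=\wt(b')-a\ha{h}_{i}$, and for
$p \in \ha{I}$,
\begin{align}
\vp_{p}(b) & =
\begin{cases}
\vp_{p}(b')-a\,\ha{a}_{ip} & \text{\rm if $p \ne i$}, \\
\max\bigl(\vp_{i}(b')-2a,\,-a\bigr) & \text{\rm if $p=i$},
\end{cases} \label{eq:phiPsi} \\[2mm]
\Psi_{i}(\ti{f}_{p}b) & =
\begin{cases}
(\ti{f}_{p}b',\ a) & \text{\rm if $p \ne i$ or $\vp_{i}(b')>a$}, \\
(b',\ a+1) & \text{\rm otherwise}.
\end{cases} \label{eq:fPsi}
\end{align}
\end{fact}

\begin{fact}[{\cite[\S8.1 and Proposition~8.2]{Kas2}}] \label{fact:lam}
For a dominant integral weight $\ha{\lambda}$, the crystal
$\ha{\CB}(\ha{\lambda})$ is isomorphic to
\begin{equation*}
\bigl\{b \in \ha{\CB}(\infty) \bigm|
 \ve_{i}^{\ast}(b) \le \pair{\ha{\lambda}}{\ha{\alpha}_{i}}
 \text{\rm\ for all } i \in \ha{I}\bigr\},
\end{equation*}
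where $\ve_{p}$ and $\ti{e}_{p}$ are those of $\ha{\CB}(\infty)$, the maps
$\wt$ and $\vp_{p}$ are shifted by $\ha{\lambda}$ and
$\pair{\ha{\lambda}}{\ha{\alpha}_{p}}$, and $\ti{f}_{p}b$ is replaced by
$\bzero$ whenever it lies outside this set.
\end{fact}

%======================%
\end{document}
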